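\documentclass[11pt]{article}
\usepackage[hscale=0.8,vscale=0.8]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\bt}{\bm{\tau}}
\newcommand{\Cost}{\mathcal{C}}

\begin{document}

\title{A sharp communication lower bound for domain decomposition\\ with multipoint flux approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Domain decomposition methods for Darcy flow, such as the flux-mortar method of \cite{BGHY}, aim to solve the discrete problem with a polylogarithmic number of exchanges of interface data. We prove that no algorithm achieves this uniformly in the permeability. We consider the multipoint flux approximation on a Cartesian grid of $N=n^d$ cells, split into two subdomains. The permeability is one fixed rotated tensor, multiplied by a scalar field with three values. If the anisotropy ratio is a suitable power of $n$, every algorithm must send at least $cN/\log^7N$ bits across the interface. Up to logarithms, this is the cost of sending an entire subdomain, or of $n$ interface iterations. The bound is unconditional and allows any preconditioner, coarse space and randomization, as well as unlimited local work. If the same tensor is aligned with the grid, $O(n^{d-1}\log^2n)$ bits suffice. The proof shows that the discrete flow problem can impose arbitrary linear equations, and combines this with the rigidity of random matrix eigenvalues. We also show that a robust sequential solver of nearly linear cost in two dimensions would solve polynomially conditioned dense systems in nearly quadratic time.
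\end{abstract}

\section{Introduction}

A non-overlapping domain decomposition method replaces a flow problem by subdomain problems that are coupled through data on the interfaces \cite{GW,TW}. An iteration consists of local solves and an exchange of interface vectors, and the method is efficient if few iterations are needed. Boon, Gl\"aser, Helmig and Yotov \cite{BGHY} develop such a method for the multipoint flux approximation (MPFA) \cite{Aav}, a discretization designed for discontinuous full tensor permeabilities. They observe slowly growing iteration counts, point to the classical condition number bound $C(1+\log(H/h))^2$, and leave the analysis open. Their last experiment uses a highly heterogeneous scalar field multiplied by a fixed rotated anisotropic tensor. This leads to the question of whether some solver, theirs or any other, has polylogarithmic interface cost for all permeabilities of this kind.

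Several known results suggest a positive answer. Polylogarithmic bounds are available for coefficients that vary moderately within each subdomain \cite{TW,PY}. Spectral coarse spaces give condition numbers independent of the coefficients \cite{EGLW,GenEO}, and algebraic and mortar variants continue to be developed \cite{AJNT,SAWT,AlgMortar}. The condition number bounds, however, do not control the size of the coarse problem. If the anisotropy is bounded, the discrete operator is spectrally equivalent to a graph Laplacian \cite{BHV} and can be inverted in nearly linear time at any contrast \cite{ST}. The remaining case combines heterogeneity with strong anisotropy that is not aligned with the grid.

In this paper we show that the answer in this case is negative, for every algorithm. We use the two-party model of Yao \cite{Yao}, in which local work is free and only the bits that cross the interface are counted. Earlier communication lower bounds in linear algebra restrict the class of algorithms \cite{BDHS,AS,LT}, or concern exact computation with general matrices over the integers or a finite field \cite{CS,SW,VWW}. The latter do not control the condition number, which is essential here. We are not aware of an earlier algorithm-independent bound that exceeds the size of the interface by a polynomial factor for a discretized elliptic equation. The closest work in spirit is that of Kyng and Zhang \cite{KZ}, who encode general linear systems in slight generalizations of graph Laplacians, such as truss stiffness matrices. We take from them the idea of building arbitrary equations out of one elementary relation. In our setting the grid and the principal directions of the permeability are fixed.

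The paper makes three contributions. First, we show that the MPFA system on a Cartesian grid can impose any prescribed system of linear equations, using one rotated tensor and three scalar multiples of it. Second, we prove that on a grid of $N=n^d$ cells with anisotropy ratio $\alpha_0\le\alpha\le n^{44}$, every solver must exchange at least
\begin{equation*}
c\,n^{d-1}\,\frac{\alpha^{1/44}}{\log^7\alpha}
\end{equation*}
bits (Theorem~\ref{thm:main}). Thus the cost per interface unknown grows like a power of $\alpha$, until the total reaches $cN/\log^7N$. The last bound is sharp up to logarithms. The main new idea is to estimate a Hamming distance by counting the eigenvalues of a random matrix above a threshold, and to perform this count with one polynomially conditioned linear solve. Third, we show that two-dimensional MPFA systems are as hard for sequential algorithms as dense systems with about the same number of entries (Theorem~\ref{thm:seq}).

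Section~\ref{sec:model} states the model problem, and Section~\ref{sec:method} defines the discretization and the class of algorithms. Linear equations are realized by permeability fields in Section~\ref{sec:real}. Section~\ref{sec:hard} constructs equations that are hard to solve with little communication. The lower bound is proved in Section~\ref{sec:dd} and extended to sequential solvers in Section~\ref{sec:seq}. We conclude in Section~\ref{sec:concl}.

\section{Model problem}\label{sec:model}

Let $d\in\{2,3\}$ and let $n$ be even. We scale lengths so that the mesh size is one, and divide $\Omega=(0,n)^d$ into $N=n^d$ unit cells. The words left and right refer to the first coordinate, and upper and lower refer to the second. The interface $\Gamma$ splits $\Omega$ into an upper half $\Omega_1$ and a lower half $\Omega_2$. We consider
\begin{equation}\label{eq:model}
\bm u=-K\nabla p,\quad \nabla\cdot\bm u=f\ \text{ in }\Omega,\qquad p=0\ \text{ on }\partial\Omega,
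\end{equation}
with the permeability
\begin{equation}\label{eq:K}
K=k\,\big(\bt\bt^T+\alpha^{-1}(I-\bt\bt^T)\big),\qquad k|_\omega\in\{\alpha^{-1},1,\alpha\}\ \text{ for each cell }\omega.
\end{equation}
Here $\alpha\ge2$ is the anisotropy ratio, and $\bt=(\cos\phi,\sin\phi)$ or $\bt=(\cos\phi,\sin\phi,0)$ is a constant direction. For the lower bounds we make the following assumption.

\begin{enumerate}[label=A\arabic*.,ref=A\arabic*]
\item\label{A1} If $d=3$, then $\phi$ is not a multiple of $\pi/4$. If $d=2$, then $\cot\phi=3$, that is, $\phi\approx18.4^\circ$.
\end{enumerate}

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the spectral norm, $\|\cdot\|_\infty$ for the maximum norm and its induced matrix norm, and $\sigma_{\min}$ for the least singular value. The notation $a\lesssim b$, or $a=O(b)$, means $|a|\le Cb$ with $C$ depending only on $d$ and $\phi$.

\section{Numerical method}\label{sec:method}

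\subsection{Multipoint flux approximation}

The MPFA-O method has a pressure $p_\omega$ for each cell $\omega$, and a sub-facet pressure $p_{\gamma,v}$ for each facet $\gamma$ and vertex $v$ of $\gamma$. The sub-facet pressures vanish on $\partial\Omega$. We denote the vector of all unknowns by $P$ and its cell part by $p$. At a vertex $v$ of $\omega$, the discrete gradient is
\begin{equation*}
\nabla_{\omega,v}P=2\sum_{\gamma\subset\partial\omega,\ \gamma\ni v}(p_{\gamma,v}-p_\omega)\,\bm\nu_{\omega,\gamma},
\end{equation*}
where $\bm\nu_{\omega,\gamma}$ is the outward unit normal. For a union of cells $Q$, let
\begin{equation*}
\E_Q(P)=2^{-d}\sum_{\omega\subset Q}\sum_{v}\nabla_{\omega,v}P\cdot K_\omega\nabla_{\omega,v}P .
\end{equation*}
We identify $f$ with the vector of its cell integrals. The method minimizes $\frac12\E_\Omega(P)-f^Tp$. Indeed, stationarity in $p_{\gamma,v}$ is flux continuity on a sub-facet, and stationarity in $p_\omega$ is the mass balance in $\omega$. Eliminating the sub-facet pressures gives the symmetric positive definite system
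\begin{equation}\label{eq:sys}
Ap=f,\qquad \|p\|_A^2:=p^TAp=\min\{\E_\Omega(P):\ P\text{ has cell part }p\}.
\end{equation}
On this grid, \eqref{eq:sys} is also the pressure system of the multipoint flux mixed finite element method \cite{WY,IWY}.

\subsection{Domain decomposition algorithms}

There are two processors. Both know $n$, $\alpha$ and $\phi$, and processor $i$ knows $k$ and $f$ in $\Omega_i$. It is enough for our purposes to consider integer sources with $\|f\|_\infty\le n$. The processors share a source of random numbers and may perform any local computation exactly. They exchange strings of bits, in any number of rounds. At the end, processor $i$ returns the values in $\Omega_i$ of a vector $\tilde p$. We call such a procedure a \emph{solver} if, for all $k$ and $f$,
\begin{equation}\label{eq:acc}
\|p-\tilde p\|_A\le\alpha^{-1/2}\|p\|_A\quad\text{with probability at least }2/3 .
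\end{equation}
Its cost is the largest total number of bits exchanged, including any setup phase. We denote the least cost of a solver by $\Cost(n,\alpha,\phi)$. Since the processors can simply exchange their data,
\begin{equation}\label{eq:triv}
\Cost(n,\alpha,\phi)\lesssim N\log N .
\end{equation}
An algorithm with many subdomains that refine $\Omega_1$ and $\Omega_2$ is included, by merging the processors on each side of $\Gamma$.

\section{Realization of linear equations}\label{sec:real}

Throughout this section we assume \ref{A1}. We call a cell a \emph{conductor} if $k=\alpha$, a \emph{gate} if $k=1$, and \emph{background} if $k=\alpha^{-1}$. Then $K\ge I$ in conductors, and both $K\ge\bt\bt^T$ and $K\ge\alpha^{-1}I$ in gates. Hence
\begin{equation}\label{eq:E0}
\E^0_Q(P):=\sum_{\text{conductors }\omega\subset Q}\sum_v|\nabla_{\omega,v}P|^2+\sum_{\text{gates }\omega\subset Q}\sum_v(\bt\cdot\nabla_{\omega,v}P)^2\le2^d\E_Q(P).
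\end{equation}
For a given arrangement of the three cell types, $\E_Q^0$ does not depend on $\alpha$. We say that $P$ is \emph{ideal} in $Q$ if $\E_Q^0(P)=0$. For a cell of any type,
\begin{equation}\label{eq:ideal}
\E_\omega(P)\lesssim\alpha^{-1}\|P\|_\infty^2\quad\text{if $P$ is ideal in }\omega .
\end{equation}

\subsection{Tiles}

A \emph{tile} is a square or cube of $c_0^d$ cells of given types. All cells touching its boundary are background, except for six conductors, called \emph{ports}. There is one port on the left side and one on the right side, with pressures $s$ and $s'$. There are two ports on the upper side, with pressures $x,z$, and two on the lower side, with pressures $x',z'$. Each primed port lies opposite the corresponding unprimed one. The ports are at least three cells apart, and each has exactly one facet on the boundary of the tile. If $d=3$, they lie in one layer of cells with constant third coordinate. The unknowns of a tile include the sub-facet pressures on its boundary.

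\begin{lemma}\label{lem:tile}
There are five tiles, indexed by $h\in\{-2,\dots,2\}$, with a common size $c_0=c_0(d,\phi)$ and common port positions, that have the following property. Six numbers are the port pressures of an ideal $P$ in tile $h$ if and only if
\begin{equation}\label{eq:tile}
x'=x,\qquad z'=z,\qquad s'-s=h\,(x-z).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Wires and gates.} A vector $P$ is ideal in a conductor exactly when all sub-facet pressures of the cell equal its cell pressure. Thus a \emph{wire}, that is, a set of conductors connected through facets, carries one value. Wires without a common facet have no common unknown, and background cells impose no condition.

Consider a gate $\omega$ whose left, right, lower and upper neighbors are conductors, with values $p_W,p_E,p_S,p_N$. It is ideal exactly when
\begin{equation*}
g_1\cos\phi+g_2\sin\phi=0\quad\text{for all }g_1\in\{p_E-p_\omega,\ p_\omega-p_W\},\ \ g_2\in\{p_N-p_\omega,\ p_\omega-p_S\}.
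\end{equation*}
Since $\cos\phi\sin\phi\ne0$, this is equivalent to $2p_\omega=p_E+p_W=p_N+p_S$ and
\begin{equation}\label{eq:gate}
p_N=\theta p_E+(1-\theta)p_W,\qquad\theta=(1-\cot\phi)/2 .
\end{equation}
We leave the lower conductor unconnected. Then $p_\omega$ and $p_S$ are determined, and the only condition on the other three wires is \eqref{eq:gate}. By \ref{A1}, $\theta\notin\{0,1\}$.

\emph{Equal differences.} The relation $y_1-y_2=y_3-y_4$ holds if and only if there are $w_0,w_1,w_2$ with
\begin{equation*}
w_1=\theta y_1+(1-\theta)y_2=\theta y_2+(1-\theta)w_0,\qquad
w_2=\theta y_3+(1-\theta)y_2=\theta y_4+(1-\theta)w_0 .
\end{equation*}
Indeed, these equations say that $\theta(y_1-y_2)$ and $\theta(y_3-y_4)$ both equal $(1-\theta)(w_0-y_2)$. Using this relation $|h|$ times, we express \eqref{eq:tile} by finitely many equations of the form \eqref{eq:gate}, with auxiliary variables. It remains to place one gate for each equation, and one wire for each variable that joins its occurrences and its ports. If $d=3$, this is possible with mutually separated wires in any sufficiently large cube.

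\emph{Crossings.} If $d=2$, then $\theta=-1$ and \eqref{eq:gate} reads $2p_W=p_E+p_N$. This equation is symmetric in $p_E$ and $p_N$, so the three wires can arrive in either cyclic order. Draw the gates and wires in a square with finitely many transversal crossings. We remove the crossings as for planar circuits \cite{Gold}. At a crossing, cut the two wires and call the four ends $y_1,y_2,y_3,y_4$ in cyclic order. Put a new wire $w$ at the center and add gates for
\begin{equation*}
2w=y_4+y_1,\qquad 2w=y_1+y_2,\qquad 2w=y_2+y_3,
\end{equation*}
each in the sector between the two ends that it uses. This creates no new crossing. The equations hold for some $w$ exactly when $y_3=y_1$ and $y_4=y_2$. The resulting finite plane drawing can be reproduced with separated wires on any sufficiently fine grid.
\end{proof}

A tile $Q$ has a fixed number of unknowns, so Lemma~\ref{lem:tile} has two quantitative consequences. First, for any $P$, the residuals in \eqref{eq:tile} are $O(\E_Q^0(P)^{1/2})$, because they are linear functionals that vanish on the kernel of $\E^0_Q$. Second, port pressures that satisfy \eqref{eq:tile} have an ideal extension whose maximum norm is bounded by a constant times theirs. We may take this extension to vanish on all facets that belong to no conductor or gate.

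\subsection{Devices}

Let $H$ be a $2L\times L$ matrix with entries in $\{-2,\dots,2\}$, and let one column index, denoted by $*$, be distinguished. Form an array of tiles with $2L$ rows and $L$ columns, using tile $H_{ia}$ in position $(i,a)$. Surround the array, in the first two directions, by three frames of width one.
\begin{itemize}
\item In the inner frame, the cells facing a port of type $s,s',z,z'$ are conductors. The cell facing the uppermost $x$-port $\omega_+$ of column $*$ is a gate, called the \emph{leak}.
\item The middle frame contains a closed ring of conductors, in the layer of the ports. We denote by $\omega_-$ the cell of the ring next to the leak.
\item All other cells of the three frames are background.
\end{itemize}
We call the resulting box $Q$ the \emph{device} for $H$. Its upper half depends only on the first $L$ rows of $H$, and its lower half only on the last $L$ rows. Let $f_Q$ be the source equal to $1$ in $\omega_+$, to $-1$ in $\omega_-$, and to zero elsewhere. For a cell vector $p$, define $x(p)\in\R^L$ by letting $x_a(p)$ be the pressure in the uppermost $x$-port of column $a$, minus $p_{\omega_-}$. In particular, $x_*(p)=f_Q^Tp$.

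\begin{lemma}\label{lem:dev}
Let $Q\subset\Omega$ be the device for $H$. For every $P$,
\begin{equation}\label{eq:dev1}
\|Hx(p)\|_\infty^2\lesssim L^4\,\E_Q(P),\qquad (f_Q^Tp)^2\lesssim\alpha\,\E_Q(P).
\end{equation}
Moreover, for every $x\in\R^L$ with $x_*=1$, and whatever the permeability outside $Q$,
\begin{equation}\label{eq:dev2}
f_Q^TA^{-1}f_Q\gtrsim\big(\alpha L\|Hx\|_\infty^2+\alpha^{-1}L^4\|x\|_\infty^2\big)^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $e=\E_Q(P)^{1/2}$. By \eqref{eq:E0}, the pressures in two conductors with a common facet differ by $O(e)$, and each tile satisfies \eqref{eq:tile} up to $O(e)$. Following the columns and the ring, we find that all ports $x,x'$ of column $a$ have pressure $p_{\omega_-}+x_a(p)+O(Le)$. Likewise, all ports $z,z'$ and the two end ports of each row have pressure $p_{\omega_-}+O(Le)$. Summing the last relation of \eqref{eq:tile} along row $i$ gives $(Hx(p))_i=O(L^2e)$. The second bound in \eqref{eq:dev1} holds because $K\ge\alpha^{-1}I$ in the three consecutive cells $\omega_+$, the leak, and $\omega_-$.

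For \eqref{eq:dev2} we construct a test vector $P$. Give the value $x_a$ to the ports $x,x'$ of column $a$. Give the value zero to all ports $z,z'$ and to the conductors of the frames. Give the partial sums of $\sum_aH_{ia}x_a$, starting from zero on the left, to the ports $s,s'$ of row $i$. Extend these values ideally into the tiles. In the leak, let the cell pressure be zero. Each vertex of the leak has its own sub-facet pressure on the left or right facet, and we choose it so that $\bt\cdot\nabla_{\omega,v}P=0$. This is possible since $\cos\phi\ne0$ and the cells behind these facets are background. Set all remaining unknowns to zero.

Then $f_Q^Tp=1$, $\|P\|_\infty\lesssim L\|x\|_\infty$, and there is no energy outside $Q$. The vector $P$ is ideal in all of the $O(L^2)$ cells of $Q$, except for the conductor of the inner frame at the right end of each row $i$. That cell has energy $O(\alpha(Hx)_i^2)$. By \eqref{eq:ideal},
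\begin{equation*}
\E_\Omega(P)\lesssim\alpha L\|Hx\|_\infty^2+\alpha^{-1}L^4\|x\|_\infty^2 .
\end{equation*}
The claim follows from $(f_Q^Tp)^2\le(f_Q^TA^{-1}f_Q)\,\E_\Omega(P)$.
\end{proof}

\subsection{Real coefficients}

Real matrices are reduced to the above form by binary expansion.

\begin{lemma}\label{lem:bin}
Let $T$ be a matrix with $D$ columns and entries in $[-2,2]$, and let $\beta\ge1$ be an integer. There is a matrix $H$ with entries in $\{-2,\dots,2\}$, acting on unknowns $x_{a,i}$ with $1\le a\le D$ and $0\le i\le\beta$, with the following properties. It has $\beta D$ rows that do not depend on $T$, and one further row for each row of $T$, which depends only on that row. Moreover,
\begin{align}
\|Hx\|_\infty&\le\|T\xi\|_\infty+2^{-\beta}D\|\xi\|_\infty&&\text{if }x_{a,i}=2^{-i}\xi_a\text{ for all }a,i,\label{eq:bin1}\\
\|T\xi\|_\infty&\le3(\beta+1)D\|Hx\|_\infty+2^{-\beta}D\|\xi\|_\infty&&\text{if }x_{a,0}=\xi_a\text{ for all }a.\label{eq:bin2}
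\end{align}
\end{lemma}

\begin{proof}
The fixed rows are $2x_{a,i}-x_{a,i-1}$ for $i\ge1$. Each entry of $T$ is within $2^{-\beta}$ of a number $\sum_{i=0}^\beta h_i2^{-i}$ with $h_0\in\{-2,\dots,2\}$ and $h_i\in\{0,1\}$ for $i\ge1$. In each row of $T$, replace the term containing $\xi_a$ by $\sum_ih_ix_{a,i}$. Then \eqref{eq:bin1} is immediate. If $x_{a,0}=\xi_a$, the fixed rows give $|x_{a,i}-2^{-i}\xi_a|\le\|Hx\|_\infty$ by induction on $i$, and \eqref{eq:bin2} follows.
\end{proof}

\section{Linear equations that require communication}\label{sec:hard}

\subsection{Two known results}

In the \emph{gap-Hamming problem}, processor $i$ holds a string $y^i\in\{0,1\}^m$. Let $\Delta$ be the number of positions in which the strings differ. The pair is \emph{far} if $\Delta\ge m/2+\sqrt m$ and \emph{near} if $\Delta\le m/2-\sqrt m$. The task is to say which is the case. For all other pairs, either answer counts as correct. This problem has been used before to bound the cost of trace estimation \cite{MMMW}.

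\begin{theorem}[\cite{CR,KLLRX,BGPW,BBCR}]\label{thm:ghd}
There are $\delta_0,c>0$ such that the following holds for all large $m$ and all $J\ge1$. Suppose that a randomized protocol is given $J$ pairs and announces $J$ answers, and that for every input the expected number of wrong answers is at most $\delta_0J$. Then it exchanges at least $cJm$ bits in the worst case.
\end{theorem}

The case $J=1$ is the theorem of Chakrabarti and Regev \cite{CR}. The general case combines two published results. By \cite{KLLRX,BGPW}, there is an input distribution under which every protocol with error at most $\delta_0$ has internal information cost at least $c'm$. By the direct sum argument of \cite{BBCR}, placing one pair at a random position among $J$ independent pairs turns a protocol with $B$ bits into a protocol for one pair, with the average error and with information cost $O(B/J)$.

Let $W$ be an $r\times r$ matrix from the Gaussian orthogonal ensemble (GOE), normalized so that the off-diagonal entries have variance $1/r$. Then $\|W\|\to2$ in probability, and the matrix of eigenvectors, ordered by decreasing eigenvalue, can be taken uniformly distributed on the orthogonal group \cite{AGZ}. We need the following rigidity property, proved by Gustavsson for the unitary ensemble and by O'Rourke for the GOE.

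\begin{theorem}[\cite{Gus,ORo}]\label{thm:goe}
Let $j=\lfloor r/4\rfloor$ and let $\lambda_j$ be the $j$-th largest eigenvalue of $W$. There are numbers $\gamma_r$, with a limit in $(0,2)$, such that $r(\log r)^{-1/2}(\lambda_j-\gamma_r)$ converges in distribution to a centered normal variable as $r\to\infty$.
\end{theorem}

\subsection{From Hamming distance to eigenvalue counting}

By rigidity, a single eigenvalue determines the scale of a GOE matrix with relative precision of about $1/r$. This is the precision that the gap-Hamming problem requires for about $r^2$ bits.

\begin{lemma}\label{lem:inertia}
For each $\delta>0$ there is $c_\delta>0$ such that the following holds for all large $r$, with $m=\lfloor c_\delta r^2/\log r\rfloor$ and $j=\lfloor r/4\rfloor$. Without communication, processor $i$ can form a symmetric $r\times r$ matrix $M_i$ with $\|M_i\|\le1$ such that, for any two strings, with probability at least $1-\delta$,
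\begin{equation*}
M:=M_1-M_2=U\operatorname{diag}(\mu_1,\dots,\mu_r)U^T,\qquad\mu_1\ge\dots\ge\mu_r,\qquad U^TU=I,
\end{equation*}
where
\begin{enumerate}[label=(\roman*)]
\item the leading principal blocks $U_{j-1}$ and $U_j$ of $U$, of orders $j-1$ and $j$, satisfy $\sigma_{\min}\ge r^{-3}$;
\item $1/r\le\mu_j\le\mu_1\le1$ if the pair is far, and $\mu_j\le0$ if it is near.
\end{enumerate}
\end{lemma}

\begin{proof}
The processors draw common independent GOE matrices $W_1,\dots,W_m$. Let
\begin{equation*}
Y_i=\sqrt{2/m}\,\sum_{a=1}^my^i_aW_a,\qquad \eta=\gamma_r\Big(1-\frac1{2\sqrt m}\Big),\qquad M_1=\frac{Y_1-\eta I}7,\qquad M_2=\frac{Y_2}7 .
\end{equation*}
Then $Y_1-Y_2=\sigma W$, where $\sigma=\sqrt{2\Delta/m}\le\sqrt2$ and $W$ is a GOE matrix. Each $Y_i$ is also a GOE matrix times a factor of at most $\sqrt2$. With probability tending to one, $\|W\|\le3$ and $\|Y_i\|\le3\sqrt2$, and hence $\|M_i\|\le1$ and $\mu_1\le1$. A processor that finds $\|M_i\|>1$ replaces its matrix by zero.

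By Theorem~\ref{thm:goe}, we can choose $c_\delta$ so small that $|\lambda_j/\gamma_r-1|\le1/(4\sqrt m)$ with probability at least $1-\delta/2$ for large $r$. Note that $7\mu_j=\sigma\lambda_j-\eta$. For a far pair, $\sigma\ge1$, so that $\mu_j\ge\gamma_r/(28\sqrt m)\ge1/r$ for large $r$. For a near pair, $\sigma\le1-1/\sqrt m$, so that $\mu_j\le0$. This proves (ii).

For (i), take $U$ to be the eigenvector matrix of $W$, and let $b\in\{j-1,j\}$. The first $b$ columns of $U$ are distributed as $G(G^TG)^{-1/2}$, where $G$ is a standard Gaussian $r\times b$ matrix. If $G'$ consists of the first $b$ rows of $G$, then $\sigma_{\min}(U_b)\ge\sigma_{\min}(G')/\|G\|$. With probability tending to one, $\|G\|\le2r$. If $\sigma_{\min}(G')<2r^{-2}$, then some column of $G'$ lies within $2r^{-3/2}$ of the span of the others. Each such distance is the modulus of a standard normal variable, so this event has probability at most $2r^{-1/2}$.
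\end{proof}

\subsection{From eigenvalue counting to linear equations}

The sign of $\mu_j$ decides whether $u'=-Mu$ has a nonzero decaying solution whose first $j-1$ components vanish initially. We discretize this equation by the trapezoidal rule with geometrically distributed parameters, as in the alternating direction method \cite{PR}.

Let $\beta\ge1$ be an integer. Let $t_1,\dots,t_q$ list each of the numbers $2^{-a}$, $0\le a\le\lceil\log_2r\rceil$, exactly $\beta$ times. The unknown is
\begin{equation*}
\xi=(u_0,\dots,u_q,w_1,\dots,w_q)\in\R^D,\qquad u_i,w_i\in\R^r,\qquad D=(2q+1)r,
\end{equation*}
and its distinguished entry $\xi_*$ is the $j$-th component of $u_0$. Processor 1 holds the equations
\begin{equation}\label{eq:T1}
w_i-M_1(u_i+u_{i-1})-t_i(u_i-u_{i-1})=0\ \ (1\le i\le q),\qquad u_q=0,\qquad (u_0)_a=0\ \ (1\le a<j),
\end{equation}
and processor 2 holds
\begin{equation}\label{eq:T2}
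w_i-M_2(u_i+u_{i-1})=0\ \ (1\le i\le q).
\end{equation}
We write all of them as $T\xi=0$. The entries of $T$ lie in $[-2,2]$, and each processor holds at most $D$ rows.

\begin{lemma}\label{lem:null}
Let $r$ be large, and assume (i) and (ii) of Lemma~\ref{lem:inertia}. If the pair is far, there is $\xi$ with
\begin{equation*}
\xi_*=1,\qquad\|\xi\|_\infty\le D^3,\qquad\|T\xi\|_\infty\le3^{-\beta}D^3 .
\end{equation*}
If the pair is near, then $\|\xi\|_\infty\le D^5\|T\xi\|_\infty$ for all $\xi$.
\end{lemma}

\begin{proof}
Subtracting the $i$-th block of \eqref{eq:T1} from that of \eqref{eq:T2} gives
\begin{equation}\label{eq:rec}
(t_iI+M)u_i-(t_iI-M)u_{i-1}=0 .
\end{equation}

Let the pair be far. Let $u_0$ be the combination of the first $j$ eigenvectors with coefficients $U_j^{-1}e_j$. Its first $j$ components are $0,\dots,0,1$, and $|u_0|\le r^3$. Define $u_i$ in the span of these eigenvectors by \eqref{eq:rec}, and $w_i$ by \eqref{eq:T2}. Step $i$ multiplies the coefficient belonging to an eigenvalue $\mu\in[1/r,1]$ by $(t_i-\mu)/(t_i+\mu)$. This factor has modulus at most one. Its modulus is at most $1/3$ if $t_i$ is within a factor two of $\mu$, which happens at least $\beta$ times. Hence $|u_i|\le r^3$, $|w_i|\le2r^3$ and $|u_q|\le3^{-\beta}r^3$. All equations other than $u_q=0$ hold exactly.

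Let the pair be near, let $\xi$ be arbitrary, and set $\rho=|T\xi|$. Then \eqref{eq:rec} holds with a residual of norm at most $2\rho$, and $t_i\ge1/(2r)$. Let $\Pi_+$ and $\Pi_-$ be the spectral projections of $M$ for positive and nonpositive eigenvalues. Solving \eqref{eq:rec} forward on the range of $\Pi_+$ and backward on the range of $\Pi_-$, we obtain
\begin{equation*}
|\Pi_+u_i|\le|\Pi_+u_{i-1}|+4r\rho,\qquad|\Pi_-u_{i-1}|\le|\Pi_-u_i|+4r\rho .
\end{equation*}
Since $|u_q|\le\rho$, we have $|\Pi_-u_i|\le5qr\rho$ for all $i$. By the last equations in \eqref{eq:T1}, the first $j-1$ components of $\Pi_+u_0$ then have norm at most $6qr\rho$. As $\mu_j\le0$, this vector lies in the span of the first $j-1$ eigenvectors, and (i) gives $|\Pi_+u_0|\le6qr^4\rho$. It follows that $|u_i|\le15qr^4\rho$ and, by \eqref{eq:T2}, that $|w_i|\le31qr^4\rho$. Finally, $\rho\le\sqrt{2D}\,\|T\xi\|_\infty$, and $31qr^4\sqrt{2D}\le D^5$ for large $r$.
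\end{proof}

\section{Non-overlapping domain decomposition}\label{sec:dd}

\subsection{Lower bound}

Combining the results of Sections~\ref{sec:real} and~\ref{sec:hard}, we obtain the main theorem.

\begin{theorem}\label{thm:main}
Assume \ref{A1}. There is $\alpha_0=\alpha_0(d,\phi)$ such that, for all even $n$ and all $\alpha_0\le\alpha\le n^{44}$,
\begin{equation*}
\Cost(n,\alpha,\phi)\gtrsim n^{d-1}\,\frac{\alpha^{1/44}}{\log^7\alpha}.
\end{equation*}
In particular, for $\alpha=n^{44}$ and large $n$,
\begin{equation*}
\frac N{\log^7N}\lesssim\Cost(n,\alpha,\phi)\lesssim N\log N .
\end{equation*}
\end{theorem}

\begin{proof}
The upper bound is \eqref{eq:triv}. For the lower bound, we turn a solver of cost $B$ into a protocol for many gap-Hamming pairs. The constant $\alpha_0$ is increased whenever necessary.

\emph{Step 1: parameters.} Fix an odd integer $R$ such that a majority of $R$ independent runs of a solver satisfy the inequality in \eqref{eq:acc} with probability at least $1-\delta_0/2$. Set $\delta=\delta_0/(4R)$. Both are absolute constants. Let
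\begin{equation*}
\ell=\lfloor\alpha^{1/44}\rfloor\le n,\qquad L=\Big\lfloor\frac{\ell-6}{2c_0}\Big\rfloor,\qquad\beta=\lceil2\log_2\alpha\rceil,\qquad J=\lfloor n/\ell\rfloor\,\lfloor n/c_0\rfloor^{d-2}.
\end{equation*}
Let $r$ be the largest integer for which $(\beta+1)D\le L/2$, with $D=(2q+1)r$ as above. Since $q\lesssim\log^2\alpha$, we have $r\gtrsim\ell/\log^3\alpha$. With $m$ from Lemma~\ref{lem:inertia},
\begin{equation}\label{eq:Jm}
m\gtrsim\frac{\ell^2}{\log^7\alpha},\qquad Jm\gtrsim\frac{n^{d-1}\ell}{\log^7\alpha}.
\end{equation}

\emph{Step 2: the matrices.} The processors are given $J$ pairs of strings of length $m$. For pair $l$, they form the matrices of Lemma~\ref{lem:inertia}, the equations \eqref{eq:T1}--\eqref{eq:T2}, and the matrix of Lemma~\ref{lem:bin}. The fixed rows are assigned to processor 1. After padding with zeros, we obtain a $2L\times L$ matrix $H_l$. Processor 1 knows its first $L$ rows and processor 2 its last $L$ rows. Its distinguished unknown is $x_*=x_{*,0}$.

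Call $l$ \emph{good} if the conclusions of Lemma~\ref{lem:inertia} hold. If $l$ is good and far, Lemma~\ref{lem:null} and \eqref{eq:bin1} provide $x$ with
\begin{equation}\label{eq:far}
x_*=1,\qquad\|x\|_\infty\le\ell^3,\qquad\|H_lx\|_\infty\le2\ell^4\alpha^{-2}\le\alpha^{-1}.
\end{equation}
If $l$ is good and near, Lemma~\ref{lem:null} and \eqref{eq:bin2} give $\|\xi\|_\infty\le3\ell^6\|H_lx\|_\infty+\ell^6\alpha^{-2}\|\xi\|_\infty$ for $\xi_a=x_{a,0}$. Hence
\begin{equation}\label{eq:near}
|x_*|\le\ell^7\|H_lx\|_\infty\quad\text{for all }x .
\end{equation}

\emph{Step 3: the flow problem.} The device $Q_l$ for $H_l$ has sides of length at most $\ell$ in the first two directions, and thickness $c_0$ if $d=3$. We place the $J$ devices disjointly along $\Gamma$, so that $\Gamma$ separates the upper and lower half of each. All other cells are background. Write $f_l=f_{Q_l}$ and set
\begin{equation*}
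f=\sum_{l=1}^Ja_lf_l,
\end{equation*}
where the $a_l$ are common random numbers, uniform in $\{1,\dots,\ell\}$ and independent of each other and of $A$. Each processor knows $k$ and $f$ in its subdomain without communication. They run the solver, after which processor 1 knows all the numbers $f_l^T\tilde p$. With $\Theta=\ell^{11}\sqrt\alpha$, it answers ``far'' for pair $l$ if $|f_l^T\tilde p|\ge2\Theta$, and ``near'' otherwise.

\emph{Step 4: correctness.} Let $g$ be any cell vector. We apply \eqref{eq:dev1} to its minimizing extension in \eqref{eq:sys} and sum over the disjoint devices. Together with \eqref{eq:near}, this gives
\begin{equation}\label{eq:sums}
\sum_{l=1}^J(f_l^Tg)^2\lesssim\alpha\|g\|_A^2,\qquad\sum_{l\text{ good and near}}(f_l^Tg)^2\lesssim\ell^{18}\|g\|_A^2 .
\end{equation}
For $p=A^{-1}f$, the first bound yields $\|p\|_A^2=\sum_la_lf_l^Tp\lesssim\ell\sqrt{J\alpha}\,\|p\|_A$, and so $\|p\|_A^2\lesssim J\ell^2\alpha$. Suppose that the solver is successful, that is, $\alpha\|p-\tilde p\|_A^2\le\|p\|_A^2$. Using \eqref{eq:sums} with $g=p-\tilde p$ and with $g=p$, we obtain
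\begin{equation*}
\sum_{l=1}^J\big(f_l^T(p-\tilde p)\big)^2+\sum_{l\text{ good and near}}(f_l^Tp)^2\lesssim J\ell^{20}\alpha=J\ell^{-2}\Theta^2 .
\end{equation*}
Thus, apart from $O(J\ell^{-2})$ exceptional indices, $|f_l^T(p-\tilde p)|<\Theta$ and all good near pairs are answered correctly.

Now let $l$ be good and far. By \eqref{eq:dev2}, \eqref{eq:far} and $\sqrt\alpha\ge\ell^{22}$,
\begin{equation*}
G_l:=f_l^TA^{-1}f_l\gtrsim\alpha\ell^{-10}\ge\ell\,\Theta ,
\end{equation*}
so that $G_l\ge6\Theta$ for large $\alpha$. The number $f_l^Tp$ equals $a_lG_l$ plus a term that does not depend on $a_l$. Given $A$ and the other amplitudes, at most one value of $a_l$ leads to $|f_l^Tp|<G_l/2$. For every other value, $|f_l^Tp|\ge3\Theta$, and the answer is correct unless $l$ is exceptional.

Consequently, if we count wrong answers only when the solver is successful, their expected number is at most $(\delta+\ell^{-1}+O(\ell^{-2}))J\le2\delta J$.

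\emph{Step 5: conclusion.} We repeat Steps 2 and 3 independently $R$ times, and processor 1 announces the majority answer for each pair. If most runs are successful, a majority answer can be wrong only if it is wrong in some successful run. The expected number of wrong answers is therefore at most $\delta_0J/2+2R\delta J=\delta_0J$. The protocol uses at most $RB+J$ bits. Theorem~\ref{thm:ghd} gives $RB+J\ge cJm$, and the claim follows from \eqref{eq:Jm}.
\end{proof}

Counting the numbers sent by an iterative method gives the following consequence.

\begin{corollary}\label{cor:it}
Assume \ref{A1}, and let $\alpha=n^{44}$ with $n$ large. Suppose that a solver sends at most $S$ numbers across $\Gamma$ during its setup, and then performs at most $I$ iterations, each of which sends $O(n^{d-1})$ numbers across $\Gamma$. If each number has at most $b$ bits, then
\begin{equation*}
I+\frac S{n^{d-1}}\gtrsim\frac n{b\log^7n}.
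\end{equation*}
\end{corollary}

In particular, a method that keeps its iteration count polylogarithmic by adapting its coarse space or its scaling must move almost as much data as there is in a subdomain.

\begin{remark}
On matching Cartesian grids with piecewise constant mortars on the trace grid, the flux-mortar method of \cite{BGHY} differs slightly from \eqref{eq:sys}. Each side has its own sub-facet pressures on $\Gamma$, and only their facet means are equated. Lemma~\ref{lem:dev} remains valid, since equality of the means suffices to compare two adjacent conductors, and the test vector is still admissible. Hence Theorem~\ref{thm:main} also holds for that system.
\end{remark}

\begin{remark}
Overlap does not help. At least half of the rows of each processor in Step 2 are zero, and they can be placed next to $\Gamma$. For $\alpha=n^{44}$ and large $n$, the permeability within distance $n/5$ of $\Gamma$ is then independent of the strings, and may be revealed to both processors.
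\end{remark}

\subsection{Comparison with aligned anisotropy}

The next result is a standard consequence of spectral sparsification. It shows that the lower bound depends on the rotation, and is not caused by contrast or anisotropy alone.

\begin{theorem}\label{thm:aligned}
If $\phi$ is a multiple of $\pi/2$, then $\Cost(n,\alpha,\phi)\lesssim n^{d-1}\log^2(n\alpha)$.
\end{theorem}

\begin{proof}
Since $K$ is diagonal, $\E_{\Omega_i}$ is the energy of a weighted graph with one grounded node. The same holds for its Schur complement $S_i$ onto the $O(n^{d-1})$ sub-facet pressures on $\Gamma$. The eigenvalues of $S_i$ and of $A$ lie between $(n\alpha)^{-C}$ and $(n\alpha)^C$. By \cite{BSS}, every weighted graph Laplacian is spectrally equivalent, with absolute constants, to one whose number of edges is linear in the number of nodes. Let $\tilde S_1$ be such an approximation of $S_1$. We drop the weights below $(n\alpha)^{-C'}$, with $C'$ large, and round the others to powers of two. This preserves the equivalence, and processor 1 can send $\tilde S_1$ with $O(n^{d-1}\log(n\alpha))$ bits.

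Processor 2 now runs the damped Richardson iteration for the interface matrix $S_1+S_2$, preconditioned by $\tilde S_1+S_2$. It contracts at a fixed rate, and each step exchanges two interface vectors. An absolute accuracy of $(n\alpha)^{-C''}$ suffices for \eqref{eq:acc}, since $f$ is an integer vector. It is reached in $O(\log(n\alpha))$ steps, with all messages rounded to $O(\log(n\alpha))$ bits per entry.
\end{proof}

\section{Extension to sequential solvers}\label{sec:seq}

The devices also transfer hardness from general linear algebra, in the manner of \cite{KZ}.

\begin{theorem}\label{thm:seq}
Let $d=2$, assume \ref{A1}, and fix $a\ge1$. Let $Z\in[-1,1]^{D\times D}$ satisfy $\|Z^{-1}\|_\infty\le D^a$, with $D$ large, and let $\|y\|_\infty\le1$. In $O(N)$ operations one can construct a problem \eqref{eq:sys} with $N\le C_aD^2\log^2D$ and $\alpha\le D^{C_a}$ that has the following property. From any $\tilde p$ with $\|p-\tilde p\|_A\le\frac12\|p\|_A$, one obtains in $O(D)$ operations a vector $\zeta$ with $\|\zeta-Z^{-1}y\|_\infty\le D^{-a}$.
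\end{theorem}

\begin{proof}
Let $\alpha=D^{\lceil6a\rceil+12}$ and $\beta=\lceil2\log_2\alpha\rceil$. Apply Lemma~\ref{lem:bin} to $T=(Z,\,-y)$, with the last column distinguished, and pad the result with zero rows to a $2L\times L$ matrix $H$, where $L=(\beta+1)(D+1)$. Place its device $Q$ in a background square with $n\lesssim L$, and let $f=f_Q$.

By \eqref{eq:bin1}, the vector $\xi=(Z^{-1}y,1)$ gives an $x$ with $x_*=1$, $\|x\|_\infty\le D^a$ and $\|Hx\|_\infty\le\alpha^{-1}$. Hence \eqref{eq:dev2} yields
\begin{equation*}
G:=f^TA^{-1}f=\|p\|_A^2\gtrsim\alpha L^{-4}D^{-2a}.
\end{equation*}
The assumption on $\tilde p$ implies $f^T\tilde p\ge G/2$ and $\|\tilde p\|_A\le2\sqrt G$. By \eqref{eq:dev1}, the vector $\tilde x=x(\tilde p)/(f^T\tilde p)$ satisfies $\tilde x_*=1$ and $\|H\tilde x\|_\infty\lesssim L^2G^{-1/2}\lesssim L^4D^a\alpha^{-1/2}$. Let $\zeta_i=\tilde x_{i,0}$ for $1\le i\le D$. Then \eqref{eq:bin2} gives
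\begin{equation*}
\|\zeta-Z^{-1}y\|_\infty\le D^a\|Z\zeta-y\|_\infty\lesssim L^5D^{2a}\alpha^{-1/2}+D^{a+1}\alpha^{-2}(1+\|\zeta\|_\infty).
\end{equation*}
Since $\|\zeta\|_\infty\le D^a+\|\zeta-Z^{-1}y\|_\infty$, the claim follows for large $D$.
\end{proof}

Suppose that \eqref{eq:sys} could be solved in two dimensions with $N^{\kappa+o(1)}$ operations, $\kappa\ge1$, whenever $\alpha$ is polynomial in $N$. Then polynomially conditioned dense systems could be solved with $D^{2\kappa+o(1)}$ operations. Nested dissection achieves $2\kappa$ equal to the exponent of matrix multiplication \cite{LRT}. Any smaller $\kappa$ would therefore solve such dense systems faster than by matrix multiplication.

\section{Conclusions}\label{sec:concl}

We determined, up to logarithms, the worst-case communication needed to solve MPFA systems on two subdomains. It is the size of the interface if the anisotropy is aligned with the grid (Theorem~\ref{thm:aligned}). It is the size of a subdomain if a sufficiently strong anisotropy is rotated (Theorem~\ref{thm:main}). No choice of preconditioner, coarse space, overlap or transmission condition therefore gives a polylogarithmic number of interface exchanges for all full tensor permeabilities.

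These are worst-case and asymptotic statements. They do not rule out a polylogarithmic bound for the preconditioner of \cite{BGHY} with a constant that depends on the permeability, and we have not analyzed that preconditioner. The exponent $1/44$ has not been optimized. It cannot exceed $1/2$, because replacing $K$ by $kI$ in the preconditioner of Theorem~\ref{thm:aligned} gives a condition number $O(\alpha)$. The exact exponent, and the case of general angles in two dimensions, remain open.

\begin{thebibliography}{99}

\bibitem{Aav} I.~Aavatsmark. An introduction to multipoint flux approximations for quadrilateral grids. \emph{Comput. Geosci.}, 6:405--432, 2002.

\bibitem{AJNT} H.~Al Daas, P.~Jolivet, F.~Nataf, and P.-H. Tournier. A robust two-level Schwarz preconditioner for sparse matrices. arXiv:2401.03915, 2024.

\bibitem{AGZ} G.~W. Anderson, A.~Guionnet, and O.~Zeitouni. \emph{An Introduction to Random Matrices}. Cambridge University Press, 2010.

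\bibitem{AS} Y.~Arjevani and O.~Shamir. Communication complexity of distributed convex learning and optimization. In \emph{Advances in Neural Information Processing Systems}, 2015.

\bibitem{BDHS} G.~Ballard, J.~Demmel, O.~Holtz, and O.~Schwartz. Minimizing communication in numerical linear algebra. \emph{SIAM J. Matrix Anal. Appl.}, 32:866--901, 2011.

\bibitem{BBCR} B.~Barak, M.~Braverman, X.~Chen, and A.~Rao. How to compress interactive communication. \emph{SIAM J. Comput.}, 42:1327--1363, 2013.

\bibitem{BSS} J.~Batson, D.~A. Spielman, and N.~Srivastava. Twice-Ramanujan sparsifiers. \emph{SIAM J. Comput.}, 41:1704--1721, 2012.

\bibitem{BHV} E.~G. Boman, B.~Hendrickson, and S.~Vavasis. Solving elliptic finite element systems in near-linear time with support preconditioners. \emph{SIAM J. Numer. Anal.}, 46:3264--3284, 2008.

\bibitem{BGHY} W.~M. Boon, D.~Gl\"aser, R.~Helmig, and I.~Yotov. Flux-mortar mixed finite element methods with multipoint flux approximation. arXiv:2211.16897, 2022.

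\bibitem{BGPW} M.~Braverman, A.~Garg, D.~Pankratov, and O.~Weinstein. Information lower bounds via self-reducibility. \emph{Theory Comput. Syst.}, 59:377--396, 2016.

\bibitem{CR} A.~Chakrabarti and O.~Regev. An optimal lower bound on the communication complexity of gap-Hamming-distance. \emph{SIAM J. Comput.}, 41:1299--1317, 2012.

\bibitem{CS} J.~I. Chu and G.~Schnitger. The communication complexity of several problems in matrix computation. \emph{J. Complexity}, 7:395--407, 1991.

\bibitem{EGLW} Y.~Efendiev, J.~Galvis, R.~Lazarov, and J.~Willems. Robust domain decomposition preconditioners for abstract symmetric positive definite bilinear forms. \emph{ESAIM Math. Model. Numer. Anal.}, 46:1175--1199, 2012.

\bibitem{GW} R.~Glowinski and M.~F. Wheeler. Domain decomposition and mixed finite element methods for elliptic problems. In \emph{First International Symposium on Domain Decomposition Methods for Partial Differential Equations}, pages 144--172. SIAM, 1988.

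\bibitem{Gold} L.~M. Goldschlager. The monotone and planar circuit value problems are log space complete for P. \emph{SIGACT News}, 9(2):25--29, 1977.

\bibitem{Gus} J.~Gustavsson. Gaussian fluctuations of eigenvalues in the GUE. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 41:151--178, 2005.

\bibitem{IWY} R.~Ingram, M.~F. Wheeler, and I.~Yotov. A multipoint flux mixed finite element method on hexahedra. \emph{SIAM J. Numer. Anal.}, 48:1281--1312, 2010.

\bibitem{KLLRX} I.~Kerenidis, S.~Laplante, V.~Lerays, J.~Roland, and D.~Xiao. Lower bounds on information complexity via zero-communication protocols and applications. \emph{SIAM J. Comput.}, 44:1550--1572, 2015.

\bibitem{KZ} R.~Kyng and P.~Zhang. Hardness results for structured linear systems. In \emph{Proc. FOCS}, 2017.

\bibitem{LRT} R.~J. Lipton, D.~J. Rose, and R.~E. Tarjan. Generalized nested dissection. \emph{SIAM J. Numer. Anal.}, 16:346--358, 1979.

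\bibitem{LT} Z.-Q. Luo and J.~N. Tsitsiklis. On the communication complexity of distributed algebraic computation. \emph{J. ACM}, 40:1019--1047, 1993.

\bibitem{MMMW} R.~A. Meyer, C.~Musco, C.~Musco, and D.~P. Woodruff. Hutch++: optimal stochastic trace estimation. In \emph{Proc. SOSA}, 2021.

\bibitem{ORo} S.~O'Rourke. Gaussian fluctuations of eigenvalues in Wigner random matrices. \emph{J. Stat. Phys.}, 138:1045--1066, 2010.

\bibitem{PR} D.~W. Peaceman and H.~H. Rachford. The numerical solution of parabolic and elliptic differential equations. \emph{J. Soc. Indust. Appl. Math.}, 3:28--41, 1955.

\bibitem{PY} G.~Pencheva and I.~Yotov. Balancing domain decomposition for mortar mixed finite element methods. \emph{Numer. Linear Algebra Appl.}, 10:159--180, 2003.

\bibitem{AlgMortar} L.~F. Santos, F.~S. Sousa, R.~F. Ausas, R.~T. Guiraldello, and F.~Pereira. AlgMortar: a fully algebraic multiscale mortar preconditioner. arXiv:2607.22905, 2026.

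\bibitem{SAWT} B.~S. Southworth, H.~Al Daas, G.~A. Wimmer, and E.~Threlfall. Algebraic multigrid with overlapping Schwarz smoothers and local spectral coarse grids for least squares problems. arXiv:2601.04112, 2026.

\bibitem{ST} D.~A. Spielman and S.-H. Teng. Nearly linear time algorithms for preconditioning and solving symmetric, diagonally dominant linear systems. \emph{SIAM J. Matrix Anal. Appl.}, 35:835--885, 2014.

\bibitem{GenEO} N.~Spillane, V.~Dolean, P.~Hauret, F.~Nataf, C.~Pechstein, and R.~Scheichl. Abstract robust coarse spaces for systems of PDEs via generalized eigenproblems in the overlaps. \emph{Numer. Math.}, 126:741--770, 2014.

\bibitem{SW} X.~Sun and C.~Wang. Randomized communication complexity for linear algebra problems over finite fields. In \emph{Proc. STACS}, 2012.

\bibitem{TW} A.~Toselli and O.~Widlund. \emph{Domain Decomposition Methods---Algorithms and Theory}. Springer, 2005.

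\bibitem{VWW} S.~S. Vempala, R.~Wang, and D.~P. Woodruff. The communication complexity of optimization. In \emph{Proc. SODA}, 2020.

\bibitem{WY} M.~F. Wheeler and I.~Yotov. A multipoint flux mixed finite element method. \emph{SIAM J. Numer. Anal.}, 44:2082--2106, 2006.

\bibitem{Yao} A.~C.-C. Yao. Some complexity questions related to distributive computing. In \emph{Proc. STOC}, 1979.

\end{thebibliography}

\end{document}
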